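# The critical dimension for chaos and bootstrap approximations of U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the dimension $d$ of a U-statistic with a bounded kernel may grow with the sample size $n$ if the law of its largest coordinate is to be estimated. Nothing is assumed about the dependence between coordinates or the spectra of the kernels. For degenerate statistics of every order and every degree of degeneracy, the critical dimension is $n^{1/4}$. If $d\le n^{1/4-\epsilon}$, the statistic is approximated by its Gaussian chaos uniformly over hyperrectangles, and a multiplier bootstrap is consistent. If $d\ge n^{1/4}$, no estimator is uniformly consistent. At thresholds bounded away from zero, we also approximate the joint law of all $d$ exceedance indicators in total variation, with error $O(dn^{-1/4+\epsilon})$. For non-degenerate statistics, we show that the barrier $\log d\asymp n^{1/3}$ of Gaussian approximation applies to every method.

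## 1. Introduction

Let $X_1^n=(X_1,\dots,X_n)$ be iid with law $F$ on a measurable space $S$, and let $h:S^r\to\mathbb R^d$ be symmetric. Consider
$$U_n=\frac{(n-r)!}{n!}\sum_{i_1,\dots,i_r\text{ distinct}}h(X_{i_1},\dots,X_{i_r}),\qquad \theta=\mathbb EU_n .$$
The Hoeffding projections of $h$ are
$$\pi_kh(x_1,\dots,x_k)=\int h\;d(\delta_{x_1}-F)\cdots d(\delta_{x_k}-F)\,dF^{r-k}.$$
The *rank* $m$ is the smallest $k\ge1$ with $\pi_kh\neq0$. The statistic is non-degenerate if $m=1$ and degenerate otherwise. Put
$$T_n=n^{m/2}(U_n-\theta),\qquad \bar T_n=\max_{j\le d}T_{nj}.$$
Simultaneous inference on $\theta$ rests on the law of $\bar T_n$. Two-sided maxima are covered by using the kernel $(h,-h)$.

**Example 1.1.** Sample means, sample covariances and Kendall's tau have rank one at typical distributions.

**Example 1.2.** The maximum mean discrepancy and Hoeffding's $D$ have rank two under their null hypotheses. The unbiased estimator of a product of two means has rank two when both means vanish, and its kernel is indefinite.

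**Example 1.3.** Suppose $X_1$ has a non-singular covariance matrix. The unbiased estimator of a homogeneous polynomial of degree $m$ in $\mathbb EX_1$ has rank $m$ when $\mathbb EX_1=0$.

Chen [5] asked how dimension affects U-statistics and inference based on them. For non-degenerate statistics of order two, he showed that Gaussian and bootstrap approximations hold when $\log d=o(n^{1/7})$. We ask for the limit of all methods, at every rank. For bounded kernels the answer is as follows.

| Rank | The bootstrap is consistent if | No estimator is uniformly consistent if |
|---|---|---|
| $m=1$ | $\log d\le n^{1/3-\epsilon}$ | $\log d\ge n^{1/3}$ |
| any $m\ge2$ | $d\le n^{1/4-\epsilon}$ | $d\ge n^{1/4}$ |

Our main contribution is the second row. Its exponent depends on neither the order nor the rank. The standard argument, Lindeberg replacement followed by the Carbery–Wright inequality [4, 18], reaches only about $d=n^{1/(6m)}$.

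To reach $n^{1/4}$ one must resolve each coordinate at scale $n^{-1/2}$, which is too fine for direct smoothing. We instead write each coordinate as a polynomial in boundedly many auxiliary U-statistics and smooth in those variables. If one observation has influence $\tau$ on an auxiliary statistic, we arrange that it enters the polynomial with weight about $n^{-1/2}/\tau$ at most. Smoothing it at scale $\sqrt\tau$ then costs $\sqrt\tau\,(n^{-1/2}/\tau)^{1/2}=n^{-1/4}$, whatever $\tau$ is.

Our second contribution is the right column. Its lower bounds hold for arbitrary estimators, including subsampling and iterated bootstraps.

*Relation to the existing literature.* For sums, the theory of [6] was improved in [7], and rates near $n^{-1/2}$ under arbitrary covariance were obtained in [8, 17]. The upper left entry of the table is a short consequence of [8]. The lower bounds in [8] concern the Gaussian approximation, whereas ours concern all estimators. Degenerate statistics with Gaussian limits are treated in [13, 16], and rates for a single degenerate statistic in [2, 12, 20].

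The closest work is that of Cai and Hu [3], on completely degenerate kernels of order two. They prove a chaos approximation and show that the chaos maximum can put mass of order $d\sqrt u$ on an interval of length $u$. Without spectral conditions, their Kolmogorov bound requires $d\ll n^{1/12}$ up to logarithms. Their bootstrap is for positive semidefinite kernels.

Our decomposition follows the strategy of Kane's structure theorem [15] and uses one of his propositions. What we add is the control of influences and weights described above, and the transfer of the decomposition to U-statistics.

*Notation and definitions.* For random vectors in $\mathbb R^d$, $\rho^{re}(T,Q)$ is the supremum of $|\mathbb P(T\in A)-\mathbb P(Q\in A)|$ over closed hyperrectangles $A$. Total variation distance is $d_{TV}$. The $L^2(F^k)$ norm of a kernel $g$ of order $k$ is $\|g\|$. A kernel is *canonical* if it is symmetric and integrates to zero in each variable. Constants $c,C>0$ may change from line to line and do not depend on $n,d,S$ or $F$.

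## 2. Gaussian chaos approximation

Fix $1\le m\le r$ and $B$. The kernel and the law may change with $n$. We assume:

- **(M.1)** $\pi_kh=0$ for $1\le k<m$, and $f=\binom rm\pi_mh$ satisfies $\|f_j\|\ge1$ for all $j$.
- **(M.2)** $|h_j|\le B$ for all $j$.

Let $W$ be an isonormal Gaussian process on the space $H$ of centered functions in $L^2(F)$. Write $I(g)$ for the multiple Wiener integral of a canonical kernel $g$ with respect to $W$. The approximating vector is $Q=(I(f_1),\dots,I(f_d))$.

**Theorem 2.1 (Main result I: chaos approximation).** *Let $m\ge2$ and $\epsilon>0$, and assume (M.1) and (M.2).*

*(i) There is $C=C(r,B,\epsilon)$ such that, for all nonzero $b_1,\dots,b_d$,*
$$d_{TV}\Big((\mathbf 1\{T_{nj}\le b_j\})_{j\le d},\ (\mathbf 1\{Q_j\le b_j\})_{j\le d}\Big)\le Cn^{-1/4+\epsilon}\sum_{j=1}^d\big(1+|b_j|^{-1/2}\big).$$

*(ii) There is a sequence $\varpi_n\to0$, depending only on $r,B,\epsilon$, such that $\rho^{re}(T_n,Q)\le\varpi_n$ whenever $d\le n^{1/4-\epsilon}$.*

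The exponent $1/4$ cannot be improved; see Remark 1.

## 3. Bootstrap approximations

### 3.1. A multiplier bootstrap for every rank

Suppose the rank is known, as it usually is under a null hypothesis. Define $\hat f$ like $f$, with the empirical distribution in place of $F$. Let $w_1,\dots,w_n$ be independent random signs, independent of the data, and set
$$T_n^\flat=n^{-m/2}\sum_{i_1,\dots,i_m\text{ distinct}}w_{i_1}\cdots w_{i_m}\,\hat f(X_{i_1},\dots,X_{i_m}).$$
For $m=2$ this is a version of the bootstrap in [9]. Write $\bar T_n^\flat=\max_jT^\flat_{nj}$.

**Theorem 3.1 (Main result II: bootstrap consistency).** *Suppose either that $m\ge2$ and $d\le n^{1/4-\epsilon}$ for a fixed $\epsilon>0$, or that $m=1$ and $\log^3(nd)\log n=o(n)$. Then, uniformly over $(h,F)$ satisfying (M.1) and (M.2),*
$$\mathbb E\sup_t\big|\mathbb P(\bar T_n^\flat\le t\mid X_1^n)-\mathbb P(\bar T_n\le t)\big|\to0 .$$

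### 3.2. Lower bounds for arbitrary estimators

For a known kernel $h$, define the minimax risk
$$\mathcal R_n(h)=\inf_{\hat G}\sup_F\ \mathbb E_F\sup_t\big|\hat G(t)-\mathbb P_F(\bar T_n\le t)\big| .$$
Here $F$ ranges over the laws satisfying (M.1), and $\hat G$ over all estimators based on $X_1^n$.

**Theorem 3.2 (Main result III: lower bounds).** *Let $B\ge2^{r+1}$. For all large $n$ there are kernels satisfying (M.2) with the following properties.*

*(i) If $m\ge2$ and $d\ge an^{1/4}$ for a fixed $a>0$, then $\mathcal R_n(h)\ge c(a,m)>0$.*

*(ii) If $m=1$ and $d\ge n$, then $\mathcal R_n(h)\ge c\min\{1,n^{-1/2}\log^{3/2}d\}$. Here $U_n$ can be taken to be a sample mean.*

**Remark 1 (Sharpness of Theorem 2.1).** In the example proving (i), $f$ does not depend on $F$ and so need not be estimated. Suppose that $\rho^{re}(T_n,Q)\to0$ uniformly under (M.1) and (M.2), along a sequence with $d\ge an^{1/4}$. The last step of Section 5.5 would then give a consistent bootstrap for that example in dimension $\lfloor d/2\rfloor$, contradicting (i).

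**Remark 2 (Scope).** We do not remove the factor $n^\epsilon$, and we do not treat unbounded kernels. The lower bounds are worst-case statements about estimating a distribution function. They do not exclude conservative tests, exact randomization tests, or larger dimensions under spectral conditions such as those in [3].

## 4. Statistical applications

Let $\hat c(\alpha)$ be the conditional $\alpha$-quantile of $\bar T_n^\flat$.

**Corollary 4.1.** *Under the conditions of Theorem 3.1, $\sup_{0<\alpha<1}|\mathbb P(\bar T_n\le\hat c(\alpha))-\alpha|\to0$.*

Indeed, Section 5.5 shows that both distribution functions in Theorem 3.1 are uniformly close to the continuous distribution function of $\max_jQ_j$. Hence $\hat c(\alpha)$ lies between its quantiles at levels $\alpha\pm o(1)$ with probability tending to one.

Theorem 2.1(i) also covers multiple testing. If each coordinate is tested at a critical value bounded away from zero, the whole set of rejections has the law predicted by $Q$, up to $O(dn^{-1/4+\epsilon})$. The same bound therefore holds for the number of rejections and for the probability of at least $k$ rejections, for every $k$.

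## 5. Proof of the main results

Throughout, $\delta=n^{-1/2}$. We write $\xi\prec a$ if $\|\xi\|_{L^p}\le C_{p,\eta}n^\eta a$ for all $p\ge1$ and $\eta>0$. This relation is preserved by products, by conditional expectations, and by maxima of polynomially many variables satisfying it uniformly. It implies $|\xi|\le n^\eta a$ *with overwhelming probability* (w.o.p.), meaning with probability $1-O(n^{-N})$ for every $N$.

In Sections 5.1–5.3, $S$ is finite, $n$ is large, and all kernels have bounded order.

### 5.1. Moment and anti-concentration inequalities

Let $g$ be a function on $S^k$ and let $\Lambda\subset\{1,\dots,k\}$. Write $s_g(x_\Lambda)$ for the $L^2$ norm of $g$ in the remaining variables when $x_\Lambda$ is fixed. The *influence norm* is
$$\|g\|_*=\max_{\Lambda\neq\emptyset}\ \delta^{|\Lambda|}\sup_{x_\Lambda}s_g(x_\Lambda).$$
It is monotone in $|g|$ and satisfies $\delta\|g\|\le\|g\|_*\le\delta\|g\|_\infty$.

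Let $\Pi$ denote symmetrization followed by centering in every variable. It does not increase $\|\cdot\|$, and it multiplies $\|\cdot\|_*$ by at most $2^k$. Also $\Pi(u\otimes v)=\Pi u\odot\Pi v$, where $\odot$ is the symmetrized tensor product.

Let $G_1,\dots,G_n$ be independent isonormal processes on $H$, independent of the data and extended by zero on constants. Take $W=\delta\sum_iG_i$. For $u\in H$ and canonical $g$ of order $k$, put
$$\zeta_i^t(u)=u(X_i)\cos t+G_i(u)\sin t,\qquad J_t(g)=\delta^k\sum_{i_1,\dots,i_k\text{ distinct}}(\zeta^t_{i_1}\otimes\cdots\otimes\zeta^t_{i_k})(g).$$
Thus $J=J_0$ is a normalized U-statistic. Both $J$ and $I$ act as the identity on constants.

**Lemma 5.1.** *(a) Uniformly in $t$, $J_t(g)\prec\|g\|+\|g\|_*$, also for Hilbert-valued $g$. Moreover $I(g)\prec\|g\|$ and $J_{\pi/2}(g)-I(g)\prec\delta\|g\|$.*

*(b) Let $u,v$ be canonical of orders $k,l$, with norms at most $1$ and influence norms at most $\tau\in[\delta,1]$. Their symmetrized contractions $u\otimes_sv$ of positive order obey the same bounds, and*
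$$J(u)J(v)-\sum_{s=0}^{k\wedge l}s!\binom ks\binom lsJ(u\otimes_sv)\prec\tau .$$
*With $I$ in place of $J$, the left side is zero.*

*Proof.* (a) For deterministic Hilbert-valued $v_i$ and $p\ge2$, Rosenthal's inequality gives
$$\mathbb E\Big|\sum_i\zeta_i^t(v_i)\Big|^p\le C_p\Big\{\Big(\sum_i\|v_i\|^2\Big)^{p/2}+\sum_i\int|v_i|^p\,dF\Big\}.$$
Decoupling [10, Theorem 3.1.1] and $k$ applications of this inequality yield
$$\mathbb E|J_t(g)|^p\le C_p\sum_{l=0}^kn^l\delta^{lp}\int s_g(x_1,\dots,x_l)^p\,dF^l\le C_pn^k(\|g\|+\|g\|_*)^p .$$
Since $p$ is arbitrary, the first claim follows. This argument does not need $S$ to be finite.

Next, $I(g)-J_{\pi/2}(g)$ consists of the Wick products with a repeated index, so its variance is $O(\|g\|^2/n)$. The other claims follow by hypercontractivity.

(b) The identity for $I$ is the usual product formula. For $J$, group pairs of index tuples by the number $s$ of shared indices, and take the Hoeffding decomposition in the shared variables. Up to combinatorial constants and factors $1+O(1/n)$, the term with $t$ centered shared variables is $J(\delta^t\Pi\psi)$, where
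$$\psi(x,y,z)=\int u(x,x',y)\,v(x,x',z)\,dF^{s-t}(x'),\qquad x\in S^t .$$
The terms with $t=0$ give the displayed sum.

Fix sub-tuples $x_1,y_1,z_1$ of $x,y,z$, possibly empty. By Cauchy–Schwarz, the corresponding slice of $\psi$ has norm at most $\sup_xs_u(x,y_1)\,s_v(x_1,z_1)$. For $t\ge1$, both norms of $\delta^t\psi$ are therefore at most $\tau$, and (a) applies. For $t=0$, the same bound proves the claim about contractions. ∎

The next lemma explains why the critical exponent does not depend on $m$. The rotation in (a) is due to Kane [14].

**Lemma 5.2.** *Let $f,f_1,\dots,f_d$ be canonical of order $m$.*

*(a) For $b\ne0$ and $\eta>0$, $\ \mathbb P(|I(f)-b|\le\eta)\le C_m\sqrt{\eta/|b|}$.*

*(b) If $d\le n$ and $1/2\le\|f_j\|\le C$, then $\mathbb P(|\max_jI(f_j)|\le5n^{-\epsilon})\to0$ uniformly, for each $\epsilon>0$.*

*Proof.* Let $W'$ be an independent copy of $W$.

(a) We may assume $\eta\le|b|/2$. Write $Q=I(f)$ and $p(t)=Q(W\cos t+W'\sin t)-b$. This trigonometric polynomial factors as $\alpha e^{-imt}\prod_l(e^{it}-z_l)$, with at most $2m$ factors. Hence
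$$|p''/p|\le C\big(1+\max_l|e^{it}-z_l|^{-2}\big).$$
So $\{t\in[0,2\pi]:|p|\le\lambda^2|p''|\}$ has length at most $C\lambda$. By rotation invariance,
$$\mathbb P\big(|Q-b|\le\lambda^2|p''(0)|\big)\le C\lambda .$$

Given $W$, $p''(0)$ is a quadratic polynomial in $W'$ with mean $\Delta Q-W\cdot\nabla Q=-mQ$. By Paley–Zygmund, $|p''(0)|\ge|Q|/2$ with conditional probability at least $c$. On $\{|Q-b|\le\eta\}$ we have $|Q|\ge|b|/2$. Take $\lambda^2=4\eta/|b|$.

(b) Write $Q_j=I(f_j)$, $\bar Q=\max_jQ_j$ and $E=\{|\bar Q(W)|\le5n^{-\epsilon}\}$. Fix $k\ge1$, and put $t=n^{-\epsilon(4m)^{-k}}$ and $W^t=\sqrt{1-t^2}\,W+tW'$.

Condition on $W\in E$ and let $j$ attain the maximum. Then $Q_j(W^t)$ has mean at least $-5n^{-\epsilon}$ and standard deviation at least $t^m/2$. By hypercontractivity and Paley–Zygmund, a centered Gaussian polynomial of degree at most $m$ exceeds $c$ times its standard deviation with probability at least $c$. Thus $\bar Q(W^t)>t^{2m}$ with conditional probability at least $c$.

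Also $\bar Q(W^t)-\bar Q(W)\prec t$. Therefore
$$\mathbb P(t^{2m}<\bar Q\le t^{1/2})\ge c\,\mathbb P(E)-o(1).$$
These intervals are disjoint for different $k$. Summing over $k\le k_0$ gives $\limsup\mathbb P(E)\le1/(ck_0)$ for every $k_0$. ∎

### 5.2. A comparison inequality

Call a canonical kernel $g$ *$\epsilon$-regular* if
$$\|g\|_*\le n^{-\epsilon}\quad\text{and}\quad\|g\|\,\|g\|_*\le n^{-2\epsilon}.$$
The next proof uses the smooth maximum of [6] and a recursion on boundary probabilities in the spirit of [7].

**Proposition 5.3.** *Fix $K$ and $\epsilon>0$. For $j\le d\le n$, let $g_j$ be a $K$-tuple of $\epsilon$-regular kernels of order at most $m$. Let $\phi_j:\mathbb R^K\to\mathbb R$ be $1$-Lipschitz for the maximum norm, and put*
$$M(x)=\max_j\phi_j(x_j),\qquad Y=(J(g_j))_j,\qquad Z=(I(g_j))_j .$$
*If $\Xi:\mathbb R^{dK}\to[0,1]$ is locally constant on $\{M<1\}$, then*
$$\big|\mathbb E\,\Xi(Y)\mathbf 1\{M(Y)\le0\}-\mathbb E\,\Xi(Z)\mathbf 1\{M(Z)\le0\}\big|\le C\big\{\mathbb P(|M(Z)|\le1)+n^{-1}\big\},$$
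*where $C=C(K,\epsilon,m)$.*

*Proof.* **Smoothing.** Let $k_0=\lceil1/\epsilon\rceil$ and $\omega=1/(20k_0)$. Mollify $\phi_j$ to $\tilde\phi_j$, with error at most $\omega/10$ and bounded derivatives. Put
$$\tilde M=\beta^{-1}\log\sum_je^{\beta\tilde\phi_j},\qquad\beta=10\omega^{-1}\log n .$$
For $|s|\le1/2$ let $\Phi_s=\chi((\tilde M-s)/\omega)$. Here $\chi$ is smooth and decreases from $1$ at $1/4$ to $0$ at $3/4$. Then
$$\mathbf 1\{M\le s\}\le\Phi_s\le\mathbf 1\{M<s+\omega\}.$$

Let $\Phi$ be either $\Phi_s$, or $\Xi\Phi_0$ with $s=0$. The weights $e^{\beta(\tilde\phi_j-\tilde M)}$ sum to one, and they change by a bounded factor under shifts of size $\log^{-2}n$. The chain rule therefore gives, for $1\le k\le4$,
$$\sum_{a_1,\dots,a_k}\ \sup_{|y|_\infty\le\log^{-2}n}|\partial_{a_1\cdots a_k}\Phi(x+y)|\le C\log^4n\;\mathbf 1\{|M(x)-s|\le2\omega\}.\tag{5.1}$$

**Interpolation.** Index all $dK$ kernels by $a$, and let $Y^t=(J_t(g_a))_a$. For each $i$,
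$$Y^t=Y^{(i)}+(\zeta_i^t(D_{ia}))_a,$$
where $Y^{(i)}$ and $D_{ia}\in H$ are independent of $(X_i,G_i)$. If $g_a$ has order $k$, then $D_{ia}(x)$ is $k\delta J_t(g_a(x,\cdot))$ with the index $i$ omitted. Lemma 5.1(a) gives, uniformly in $x$,
$$D_{ia}(x)\prec\|g_a\|_*,\qquad\|D_{ia}\|\prec\delta(\|g_a\|+\|g_a\|_*).$$
Use $D^4\le\lambda^2D^2+\lambda^{4-p}|D|^p$, with $\lambda=n^\eta\|g_a\|_*$ and $p$ large. Regularity then gives
$$\int D_{ia}^4\,dF\prec n^{-1-4\epsilon}.\tag{5.2}$$

Fix $i$ and write
$$V_a=\zeta_i^t(D_{ia}),\qquad V_a'=\dot\zeta_i^t(D_{ia}),\qquad V''_{ab}=G_i(D_{ia}D_{ib}),\qquad\mu_{abc}=\int D_{ia}D_{ib}D_{ic}\,dF,$$
where the dot is the derivative in $t$. Let $\mathbb E_i$ integrate over $(X_i,G_i)$. Then $\mathbb E_iV'_a=\mathbb E_iV'_aV_b=\mathbb E_iV''_{ab}=0$, and
$$\mathbb E_iV'_aV_bV_c=-\mu_{abc}\sin t\cos^2t,\qquad\mathbb E_iV''_{ab}V_c=\mu_{abc}\sin t .$$
Consider
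$$\sum_a\partial_a\Phi(Y^t)V'_a+\tfrac12\cos^2t\sum_{a,b}\partial_{ab}\Phi(Y^t)V''_{ab}.$$
Expand around $Y^{(i)}$ and apply $\mathbb E_i$. All terms involving derivatives of order at most three vanish or cancel.

The remainder consists of fourth derivatives multiplied by $V'_aV_bV_cV_e$ or $V''_{ab}V_cV_e$. These products have conditional absolute mean at most $C\max_a\int D_{ia}^4\,dF$. Since $|V|_\infty\prec n^{-\epsilon}$, (5.1) applies w.o.p.

The first sum, added over $i$, has expectation $\frac d{dt}\mathbb E\Phi(Y^t)$. Put $R_{ab}=\sum_iG_i(D_{ia}D_{ib})$. We obtain
$$\Big|\frac d{dt}\mathbb E\Phi(Y^t)\Big|\le C\log^4n\;\mathbb E\Big[\Big(\max_{a,b}|R_{ab}|+n\max_{i,a}\int D_{ia}^4\,dF\Big)\mathbf 1\{|M(Y^t)-s|\le3\omega\}\Big]+n^{-2}.$$

Given $X_1^n$, $R_{ab}$ is the Gaussian divergence of the vector field $(D_{ia}D_{ib})_i$, because its $i$th component does not depend on $G_i$. This field is polynomial of degree at most $2m-2$, so
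$$\mathbb E(R_{ab}^2\mid X_1^n)\le(2m-1)\sum_i\mathbb E(\|D_{ia}D_{ib}\|^2\mid X_1^n).$$
By (5.2) and conditional hypercontractivity, $R_{ab}\prec n^{-2\epsilon}$.

Finally, $|Y^{\pi/2}-Z|_\infty\prec n^{-\epsilon}$ by Lemma 5.1(a). With $p=\mathbb P(|M(Z)|\le1)$, we conclude that for every $t$,
$$|\mathbb E\Phi(Y^t)-\mathbb E\Phi(Z)|\le n^{-\epsilon}\sup_u\mathbb P(|M(Y^u)-s|\le3\omega)+p+n^{-1}.\tag{5.3}$$

**Recursion.** Let $z_k=\sup_t\mathbb P(|M(Y^t)|\le4k\omega)$. We have
$$\mathbf 1\{|M|\le4k\omega\}\le\Phi_{4k\omega}-\Phi_{-4k\omega-\omega}.$$
So (5.3) gives $z_k\le2n^{-\epsilon}z_{k+1}+3p+2n^{-1}$ for $k\le k_0$. Iterating, $z_1\le C(p+n^{-1})$.

Now apply (5.3) to $\Xi\Phi_0$. This function differs from $\Xi\mathbf 1\{M\le0\}$ only on $\{0<M<\omega\}$. ∎

### 5.3. A decomposition with controlled influences

In this section all objects depend on $n$, which runs along a subsequence. The lengths of lists do not depend on $n$, and $\lesssim$ hides factors independent of $n$.

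A *dictionary* is a finite list of pairs $(q_a,\tau_a)$. Each $q_a$ is canonical of order between $1$ and $m$, and
$$\|q_a\|\le1,\qquad\|q_a\|_*\le\tau_a,\qquad\delta\le\tau_a\le1 .$$
Such a pair $(q,\tau)$ is *expressed with loss $\alpha$* in a dictionary if there is a polynomial $\Psi(y)$ with the following properties.

1. In each monomial, the orders of the kernels involved add up to at most the order of $q$.
2. All coefficients are $\lesssim n^\alpha$. Those of monomials containing $y_a$ are also $\lesssim n^\alpha\tau/\tau_a$.
3. $J(q)-\Psi((J(q_a))_a)\prec n^\alpha\tau$, and the same holds for $I$.

Suppose every entry of the dictionary is in turn expressed with loss $\alpha'$ in a second dictionary. Substitution then expresses $(q,\tau)$ in the second with loss $\alpha+m\alpha'$. To see this, note that $J(q_a),I(q_a)\prec1$, that the ratios in property 2 telescope, and that an error $n^{\alpha'}\tau_a$ in $y_a$ is multiplied by a coefficient $\lesssim n^\alpha\tau/\tau_a$.

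Kernels $q_1,\dots,q_N$ of order $k$ are *$\gamma$-independent* if there is $\gamma_0>0$ such that, for every fixed $L$ and all large $n$, there is no identity
$$\sum_ac_aq_a=\sum_{i\le L}\lambda_i\,u_i\odot v_i+e,\qquad\max_a|c_a|=1,\quad|\lambda_i|\le n^{\gamma_0},\quad\|e\|\le n^{-\gamma}.\tag{5.4}$$
Here $u_i,v_i$ are canonical, have norm at most $1$, and have positive orders adding up to $k$. For $k=1$ the sum on the right is empty.

The factors in (5.4) may have large influences. The next lemma repairs this.

**Lemma 5.4.** *Let $g=\sum_{i\le L}\lambda_iu_i\odot v_i+\eta e$, where $u_i,v_i,e$ are canonical with norm at most $1$ and $|\lambda_i|\le\bar\lambda$. Suppose $\|g\|_*\le\eta\tau$ with $0<\tau\le1$. Then*
$$g=C\sum_{i\le L}\lambda_iu_i'\odot v_i'+C\eta q'+e',\qquad\|e'\|+\|e'\|_*\le C\bar\lambda\tau .$$
*The kernels $u_i',v_i',q'$ are canonical, with norm at most $1$ and influence norm at most $\tau$. The constants depend only on $L$ and $m$.*

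*Proof.* Call $x\in S^l$ *heavy* if $\delta^ls_u(x)>\tau$ for some $u\in\{u_i,v_i,e\}$ of order at least $l$. By Markov's inequality, heavy $l$-tuples have $F^l$-measure at most $(2L+1)\delta^{2l}/\tau^2$.

On each power of $S$, let $\chi$ be the indicator that no sub-tuple is heavy. For any function $z$, a union bound over sub-tuples gives
$$\|z(1-\chi)\|\le C\tau^{-1}\max_\Lambda\delta^{|\Lambda|}\sup\{s_z(x_\Lambda):x_\Lambda\text{ heavy}\}.\tag{5.5}$$
Write $\tilde u=u\chi$. The kernels $\tilde u_i,\tilde v_i,\tilde e$ have influence norm at most $\tau$, and
$$g=\sum_i\lambda_i\tilde u_i\odot\tilde v_i+\big[\eta\tilde e+g(1-\chi)\big]-\sum_i\lambda_i(\tilde u_i\odot\tilde v_i)(1-\chi).$$
The bracket has influence norm at most $2\eta\tau$. By (5.5) its norm is at most $C\eta$.

Now take $z=\tilde u_i\otimes\tilde v_i$, for which $\|z\|_*\le\tau$. Its slice at a heavy sub-tuple vanishes if that sub-tuple lies within one factor. Otherwise the slice has norm at most $\tau^2\delta^{-|\Lambda|}$. Hence $\|z(1-\chi)\|\le C\tau$ by (5.5).

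Apply $\Pi$ to the identity for $g$ and rescale the kernels by constants. ∎

**Lemma 5.5.** *Take $N$ dictionary entries of order $k$, and let $0<\gamma<1$. Along a subsequence, they are all expressed with loss $3\gamma$ in a dictionary of kernels of order at most $k$. This dictionary has at most $N$ kernels of order $k$, and these are $\gamma$-independent.*

*Proof.* Let $\vartheta=\gamma/(2N)$ and $\gamma_l=\gamma\vartheta^{N-l}$ for $0\le l\le N$. We update the list of entries of order $k$ until it is $\gamma$-independent with this $\gamma_0$.

**One step.** If the current list is not $\gamma$-independent, then (5.4) holds along a subsequence for a fixed $L$. One of the $|c_a|$ equals $1$. So one of the $N$ intervals $(n^{-\gamma_{l+1}},n^{-\gamma_l})$ contains no $|c_a|$. Put
$$\beta=\gamma_{l+1},\qquad\mathcal A=\{a:|c_a|\ge n^{-\vartheta\beta}\},$$
and choose $s\in\mathcal A$ with the largest $\tau_s$. Along a further subsequence, all discrete choices in this step are constant.

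If $\tau_s>n^{-\beta}$, delete $q_s$ and treat it as an error term. In this case $\|q_s\|+\|q_s\|_*\le2n^\gamma\tau_s$.

Otherwise let $g=\sum_{a\in\mathcal A}c_aq_a$. Then $\|g\|_*\le N\tau_s$, and $g$ is within $Nn^{-\beta}$ of the sum of products in (5.4). Apply Lemma 5.4 with $\eta=Nn^{-\beta}$, $\bar\lambda=n^{\vartheta\beta}$ and $\tau=\tau':=n^\beta\tau_s$. Solving for $q_s$ gives
$$q_s=\sum_{a\in\mathcal A\setminus\{s\}}\alpha_aq_a+\alpha'q'+\sum_i\mu_iu_i'\odot v_i'+e'' .$$
Writing $[\tau:\tau']=\min\{1,\tau/\tau'\}$, we have
$$|\alpha_a|\le n^{\vartheta\beta}[\tau_s:\tau_a],\qquad|\alpha'|\lesssim n^{\vartheta\beta}[\tau_s:\tau'],$$
$$|\mu_i|\lesssim n^{2\gamma}[\tau_s:\tau'],\qquad\|e''\|+\|e''\|_*\lesssim n^{2\gamma}\tau_s .$$
Replace $(q_s,\tau_s)$ by $(q',\tau')$. Set aside the factors $u_i',v_i'$, each with parameter $\tau'$.

**Termination.** Each step deletes an entry or multiplies its parameter by $n^\beta\ge n^{\gamma_1}$. Parameters remain in $[n^{-1/2},1]$. So the process stops after boundedly many steps, and the values of $\beta$ used in replacements add up to at most $N/2$. The factors $n^{\vartheta\beta}$ therefore multiply to at most $n^\gamma$.

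**Substitution.** We have $[\tau:\tau'][\tau':\tau'']\le[\tau:\tau'']$. Successive substitution thus writes each original entry $(q,\tau)$ as a sum of three parts:

- the final kernels of order $k$, with coefficients $\lesssim n^\gamma[\tau:\tau_a]$;
- products $u'\odot v'$, with coefficients $\lesssim n^{3\gamma}[\tau:\tau']$, where $\tau'$ is the parameter of the factors;
- an error whose two norms are $\lesssim n^{3\gamma}\tau$.

Add the factors, and their contractions of order between $1$ and $k-1$, to the dictionary with parameter $\tau'$. Lemma 5.1(b) converts each product into a polynomial in these entries, with error $\prec\tau'$. Lemma 5.1(a) bounds the remaining error. ∎

We use the following result. Here $p^{[k]}$ is the projection of $p$ on the $k$th Wiener chaos, and $|\cdot|_2$ is the Gaussian $L^2$ norm.

**Kane's proposition** ([15, Proposition 11 in the arXiv version]). *Let $p$ be a Gaussian polynomial of degree $k$ with $|p|_2\le1$. Let $\eta,\nu,N>0$, and suppose $\mathbb P(|\nabla p|<\eta)>\eta^N$. Then there are polynomials $a_i,b_i$, $i\le L$, of degrees less than $k$ and adding up to $k$, such that*
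$$|a_i|_2|b_i|_2\le C\eta^{-\nu}|p^{[k]}|_2,\qquad\Big|\Big(p-\sum_ia_ib_i\Big)^{[k]}\Big|_2\le C\eta^{1-\nu}.$$
*Both $L$ and $C$ depend only on $k,\nu,N$.*

**Lemma 5.6.** *Let $0<\epsilon<1/2$. Suppose a dictionary of length $K$ has $N_k$ kernels of order $k$, and these are $\gamma_k$-independent with $N_k\gamma_k\le\epsilon$. Put $y=(I(q_a))_a$. Let $A\subset E\subset\mathbb R^K$ be Borel sets, with $A$ bounded and $E$ invariant under translations along the $a$th axis. If every line parallel to that axis meets $A$ in length at most $\sigma$, then*
$$\mathbb P(y\in A)\lesssim n^{8m\epsilon}\,\sigma\,\mathbb P(y\in E)^{1-\epsilon}+n^{-1}.$$

*Proof.* List the kernels by increasing order. We claim that if $q_a$ has order $k$, then w.o.p.
$$\operatorname{dist}\big(\nabla y_a,\ \operatorname{span}\{\nabla y_b:b<a\}\big)\ge n^{-2\gamma_k}.$$

Suppose $a$ is the first index for which this fails, with probability at least $n^{-N}$ along a subsequence. W.o.p., all gradients have length at most $n$, and the earlier ones have Gram determinant at least $n^{-2K}$. The coefficients of the orthogonal projection are then polynomially bounded. Round them to multiples of $n^{-4}$ and apply the pigeonhole principle. This gives a deterministic combination $p=\sum_{b\le a}c_by_b$, with $c_a=1$ and polynomially bounded coefficients, such that
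$$\mathbb P(|\nabla p|\le2n^{-2\gamma_k})\ge n^{-N'} .$$

Divide $p$ by its largest coefficient of order $k$ in absolute value, which is at least $1$. If $k=1$, the gradient is deterministic and (5.4) follows at once. If $k\ge2$, choose $N''$ with $|p|_2\le n^{N''}$. Apply Kane's proposition to $n^{-N''}p$, with $\eta=n^{-N''-3\gamma_k/2}$ and $\nu$ small. The top chaos component of $a_ib_i$ is the integral of the symmetrized product of their top kernels. So we again obtain (5.4), for any prescribed $\gamma_0$. This contradiction proves the claim.

Let $\Gamma=(\nabla y_a\cdot\nabla y_b)_{a,b}$ and $\Delta=\det\Gamma$. The claim gives $\Delta\ge n^{-4m\epsilon}$ w.o.p. Put $\chi=\chi_0(n^{4m\epsilon}\Delta)$, where $\chi_0$ is smooth and increases from $0$ at $1/2$ to $1$ at $1$. Put $v_b=\chi\Delta^{-1}\operatorname{adj}(\Gamma)_{ab}$, and let $k_b$ be the order of $q_b$. Gaussian integration by parts gives
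$$\mathbb E[\chi\,\partial_a\psi(y)]=\mathbb E[\psi(y)\Theta],\qquad\Theta=\sum_b\big(k_bv_by_b-\nabla v_b\cdot\nabla y_b\big).$$
All the polynomials occurring here have bounded moments, by hypercontractivity. Hence $\|\Theta\|_{L^{1/\epsilon}}\lesssim n^{8m\epsilon}$.

By a monotone class argument, we may take $\psi$ to be the primitive of $\mathbf 1_A$ in the $a$th variable. Then $0\le\psi\le\sigma\mathbf 1_E$, and Hölder's inequality finishes the proof. ∎

We can now replace a threshold event for $f$ by an event for regular kernels.

**Proposition 5.7.** *Fix $m$, $B$ and $0<\epsilon<1/10$. There is $K$ with the following property. For $n\ge K$, every canonical $f$ of order $m$ with $|f|\le B$, and every $b\neq0$, there are a $K$-tuple $g$ of $\epsilon$-regular kernels of order at most $m$ and a $1$-Lipschitz function $\phi$ on $(\mathbb R^K,|\cdot|_\infty)$ such that:*

*(a) With probability at least $1-n^{-2}$,*
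$$\phi(J(g))>0\Rightarrow J(f)>b+n^{\epsilon/2}\delta,\qquad\phi(J(g))<0\Rightarrow J(f)<b-n^{\epsilon/2}\delta,$$
*and the same implications hold for $I$.*

*(b) $\mathbb P(|\phi(I(g))|\le2)\le n^{-1/4+C_0\epsilon}(1+|b|^{-1/2})$, where $C_0$ depends only on $m$.*

*Proof.* If no $K$ works, there is a sequence of counterexamples with $K\to\infty$ and $n\ge K$. It therefore suffices to show that every sequence of data $(S,F,f,b)$ has a subsequence on which the conclusion holds with boundedly many kernels. Below, constants in exponents depend only on $m$.

**The polynomial.** Start with the dictionary $\{(f/B,\delta)\}$. For $k=m,m-1,\dots,1$, apply Lemma 5.5 to the $N$ entries of order $k$, with $\gamma=\epsilon/N$; skip the step if $N=0$. Later steps do not change the entries of higher order.

The final dictionary satisfies the hypothesis of Lemma 5.6, and it expresses $(f/B,\delta)$ with loss $\alpha=3m^2\epsilon$. Multiply the polynomial by $B$ and call it $\Psi$. Relabel the entries so that $\tau_1\ge\dots\ge\tau_K$.

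**The kernels and the function.** Set
$$\sigma_a=n^\epsilon\sqrt{\tau_a},\qquad g_a=q_a/\sigma_a,\qquad\rho=n^{\alpha+\epsilon}\delta .$$
The kernels $g_a$ are $\epsilon$-regular. In the coordinates $x_a=y_a/\sigma_a$, with distances in the maximum norm, define
$$\phi=\min\{3,\operatorname{dist}(\cdot,\{\Psi\le b+\rho\})\}-\min\{3,\operatorname{dist}(\cdot,\{\Psi\ge b-\rho\})\}.$$
The two closed sets cover $\mathbb R^K$, so $\phi$ is $1$-Lipschitz. Moreover, $\phi>0$ implies $\Psi>b+\rho$, and $\phi<0$ implies $\Psi<b-\rho$. Property 3 now gives (a).

**The boundary layer.** In the coordinates $y$, with basis vectors $e_a$, define
$$A_0=\{|\Psi-b|\le\rho\},\qquad A_a=A_{a-1}+[-2\sigma_a,2\sigma_a]e_a .$$
If $|\phi|\le2$ at a point, the cube of radius $2$ around it in the $x$-coordinates meets both sets in the definition of $\phi$. Hence it meets $A_0$. So $\{|\phi|\le2\}\subset A_K$. We bound the layers one at a time, as in [19].

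Each $A_{a-1}$ is semialgebraic, with complexity bounded in terms of $K$ and $m$. It therefore meets every line in boundedly many intervals. Consequently, lines parallel to $e_a$ meet $A_a\setminus A_{a-1}$ in length $\lesssim\sigma_a$.

W.o.p., $y=(I(q_a))_a$ lies in $\mathcal B=[-n^\epsilon,n^\epsilon]^K$. On $3\mathcal B$, property 2 and the ordering of the $\tau_a$ give
$$|\partial_i\Psi|\le n^{C\epsilon}\delta/\tau_a\qquad\text{for all }i\le a .$$
Thus $A_a\cap\mathcal B$ is contained in the cylinder
$$E_a=\big\{y:\ |\Psi(y-y_ae_a)-b|\le n^{C\epsilon}\delta/\tau_a\big\}.$$
W.o.p., $y\in E_a$ implies $|I(f)-b|\le n^{C\epsilon}\delta/\tau_a$, with a larger $C$. Put $\varkappa=1+|b|^{-1/2}$. Lemma 5.2(a) gives
$$\mathbb P(y\in E_a)\le n^{C\epsilon}\varkappa\sqrt{\delta/\tau_a},\qquad\mathbb P(y\in A_0)\le n^{C\epsilon}\varkappa\sqrt\delta .$$
By Lemma 5.6,
$$\mathbb P(y\in A_a\setminus A_{a-1})\le n^{C\epsilon}\varkappa\sqrt{\tau_a}\,\sqrt{\delta/\tau_a}=n^{C\epsilon}\varkappa\sqrt\delta .$$
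Summing over $a$ proves (b). ∎

### 5.4. Proof of the results in Section 2

The Hoeffding decomposition reads
$$T_n=\sum_{k=m}^r\binom rk\,n^{(m+k)/2}\,\frac{(n-k)!}{n!}\,J(\pi_kh).\tag{5.6}$$
By Lemma 5.1(a), $T_{nj}-J(f_j)\prec\delta$. We prove Theorem 2.1 for any random vector $T$ with this property, assuming only that the $f_j$ are canonical, uniformly bounded and satisfy $\|f_j\|\ge1$.

As in [3], we first reduce to finite $S$. Replace each $f_j$ by its conditional expectation on the product of a common finite partition of $S$, fine enough that the $L^2$ errors are at most $e^{-n}$. The new kernels are canonical and bounded, with norms at least $1/2$. Both $J(f_j)$ and $I(f_j)$ change by amounts $\prec\delta$. We may also assume $d\le n$, since otherwise (i) is trivial.

Apply Proposition 5.7 to each $(f_j,b_j)$, with a parameter $\epsilon'<1/10$ such that $(C_0+1)\epsilon'<\epsilon$. Let $Y_j=J(g_j)$ and $Z_j=I(g_j)$. Outside an event of probability $O(1/n)$, for all $j$,
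$$\phi_j(Y_j)>0\Rightarrow T_j>b_j,\qquad\phi_j(Y_j)<0\Rightarrow T_j<b_j,\tag{5.7}$$
and the same holds for $(Z_j,Q_j)$.

*Part (i).* Fix $\mathcal E\subset\{0,1\}^d$. Use Proposition 5.3 with $M=\max_j(1-|\phi_j|)$, and let $\Xi$ be the indicator that $(\mathbf 1\{\phi_j<0\})_j\in\mathcal E$. This is locally constant on $\{M<1\}$.

Put $p=\sum_j\mathbb P(|\phi_j(Z_j)|\le2)$. It bounds both $\mathbb P(|M(Z)|\le1)$ and $\mathbb P(M(Z)>0)$. By (5.7),
$$\mathbb P\big((\mathbf 1\{T_j\le b_j\})_j\in\mathcal E\big)\ge\mathbb E\,\Xi(Y)\mathbf 1\{M(Y)\le0\}-\frac Cn\ge\mathbb P\big((\mathbf 1\{Q_j\le b_j\})_j\in\mathcal E\big)-C\Big(p+\frac1n\Big).$$
Since $\mathcal E$ is arbitrary, Proposition 5.7(b) gives (i).

*Part (ii).* Passing to $(T,-T)$ and dropping infinite endpoints, it suffices to compare $\mathbb P(T\le b)$ with $\mathbb P(Q\le b)$ for at most $2n^{1/4-\epsilon}$ coordinates.

Let $\mathcal J=\{j:|b_j|\le n^{-\epsilon'}\}$. For $j\in\mathcal J$, use instead the single kernel $g_j=n^{\epsilon'}f_j$, which is $\epsilon'$-regular, and $\phi_j(x)=\operatorname{sgn}(x)(|x|-2)_+$. Then (5.7) still holds.

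Put $M=\max_j\phi_j$. Up to events of probability $O(1/n)$,
$$\{M(Y)\le-1\}\subset\{T\le b\}\subset\{M(Y)\le0\},$$
and likewise for $(Z,Q)$. Apply Proposition 5.3 to $M$ and to $M+1$, with $\Xi=1$. This gives
$$|\mathbb P(T\le b)-\mathbb P(Q\le b)|\le C\{\mathbb P(|M(Z)|\le2)+n^{-1}\}.$$
Separating according to whether the maximum is attained in $\mathcal J$,
$$\mathbb P(|M(Z)|\le2)\le Cn^{-\epsilon+(C_0+1/2)\epsilon'}+\mathbb P\Big(\big|\max_{j\in\mathcal J}I(f_j)\big|\le4n^{-\epsilon'}\Big).$$
The right side tends to zero uniformly, by Lemma 5.2(b). ∎

### 5.5. Proof of Theorem 3.1

We use two conditionally independent bootstrap draws, a device that goes back to Hoeffding [11]. Let $T^\flat$ and $T'^\flat$ be computed with independent sign sequences $w$ and $w'$.

On $S\times\{\pm1\}^2$, the kernels $f^w=w_1\cdots w_mf$ and $f^{w'}=w'_1\cdots w'_mf$ are canonical and bounded. The maps $u\mapsto wu$ and $u\mapsto w'u$ are isometries onto orthogonal subspaces. Hence the chaos vector of $(f^w,f^{w'})$ has the law of $(Q,Q')$, where $Q'$ is an independent copy of $Q$.

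At a tuple of distinct observations, $\hat f_j$ is a V-statistic with a bounded kernel in the other observations, up to $O(1/n)$. Its conditional bias is $O(1/n)$. By McDiarmid's inequality, $(\hat f_j-f_j)/\delta$ has uniformly sub-Gaussian tails at such tuples.

*Case $m\ge2$.* Hypercontractivity in the signs gives $T^\flat_j-J(f_j^w)\prec\delta$, and likewise for $w'$. Section 5.4 then yields
$$\rho^{re}(T_n,Q)\to0,\qquad\rho^{re}\big((T^\flat,T'^\flat),(Q,Q')\big)\to0 .\tag{5.8}$$

*Case $m=1$.* Let $\ell=\log(nd)$. A bounded canonical kernel $g$ of order $k$ satisfies $\mathbb P(|J(g)|>t)\le C\exp(-ct^{2/k})$ [1, Proposition 2.3]. By (5.6), Hoeffding's inequality and union bounds,
$$|T_n-J(f)|_\infty+|T^\flat-J(f^w)|_\infty+|T'^\flat-J(f^{w'})|_\infty\le C\ell\delta$$
with probability $1-O(1/n)$.

By [8, Corollary 1], a normalized sum of bounded centered iid vectors with variances at least $1$ is within $C\ell^{3/2}\delta\sqrt{\log n}$ of its Gaussian counterpart in $\rho^{re}$. By Nazarov's inequality [6, Lemma A.1], moving the faces of a hyperrectangle by $C\ell\delta$ changes its Gaussian probability by at most $C\ell^{3/2}\delta$. So (5.8) holds again.

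*Conclusion.* For a hyperrectangle $A$, let $p_A=\mathbb P(T^\flat\in A\mid X_1^n)$. Then
$$\mathbb Ep_A^2=\mathbb P\big((T^\flat,T'^\flat)\in A\times A\big).$$
Thus (5.8) gives $\sup_A\mathbb E(p_A-\mathbb P(Q\in A))^2\to0$.

Each $Q_j$ has no atoms, so neither does $\max_jQ_j$. Apply the last bound at its $i/k$-quantiles for $0<i<k$, and use monotonicity in between. Letting $n\to\infty$ and then $k\to\infty$ proves the theorem. ∎

### 5.6. Proof of Theorem 3.2

A kernel of order $m$ extends to order $r$ by averaging over $m$-subsets, without changing $U_n$ or $f$. Repeating coordinates does not change $\bar T_n$. So we may take $r=m$ and use at most $d$ coordinates.

We use Le Cam's inequality in the following form. If $P_0,P_1$ are laws of the sample and $\psi_0,\psi_1$ are numbers, every estimator $\hat\psi$ satisfies
$$\mathbb E_0|\hat\psi-\psi_0|+\mathbb E_1|\hat\psi-\psi_1|\ge\frac{|\psi_0-\psi_1|}{2\{1+\chi^2(P_1,P_0)\}}.\tag{5.9}$$

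*Part (i).* The example uses concentration of the maximum at a critical value, the phenomenon observed for $m=2$ in [3].

For $v\in[1,2]$, let $X\in\mathbb R^2$ be uniform on the circle of radius $2$ with probability $v/2$, and zero otherwise. Call this law $F_v$. Take the kernels
$$\pm\prod_{l=1}^m\langle x_l,u\rangle,$$
where $u$ ranges over $\lfloor d/2\rfloor$ equally spaced unit vectors. They are canonical, bounded by $2^m$, and have squared norm $v^m\ge1$.

Let $p_k(u)=\delta^k\sum_i\langle X_i,u\rangle^k$ and $Z=\delta\sum_iX_i$. Then $p_1=\langle Z,u\rangle$, $p_2=v+O_{\mathbb P}(\delta)$, and $p_k=O(\delta)$ for $3\le k\le m$. These estimates are uniform in $u$ and $v$. By Newton's identities, the coordinates of $T_n$ are
$$\pm v^{m/2}\mathrm{He}_m\big(\langle Z,u\rangle/\sqrt v\big)+O_{\mathbb P}(\delta),$$
uniformly in $u$ and $v$, where $\mathrm{He}_m$ is the monic Hermite polynomial.

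Let $s_0\ge0$ be the smallest non-negative critical point of $\mathrm{He}_m$, and let $\mu=|\mathrm{He}_m(s_0)|>0$. There is $s_1>s_0$ with $|\mathrm{He}_m|\le\mu$ on $[-s_1,s_1]$.

The event $s_0<|Z|/\sqrt v<s_1$ has a limiting probability $p_0>0$. On this event, some $u$ in our set has $\langle Z,u\rangle/\sqrt v$ within $C/d$ of $s_0$. Since $s_0$ is a critical point,
$$\bar T_n=\mu v^{m/2}+O_{\mathbb P}(\delta+d^{-2})$$
there. As $d^{-2}\le\delta/a^2$, there is $C_1=C_1(a,m)$ such that, for all large $n$ and all $v$,
$$\mathbb P_{F_v}\big(|\bar T_n-\mu v^{m/2}|\le C_1\delta\big)\ge p_0/2 .$$

Take $v_k=1+3kC_1\delta/\mu$ for $1\le k\le k_0=\lceil4/p_0\rceil$. The corresponding intervals are disjoint, so one of them has probability at most $p_0/4$ under $F_1$. For that $k$, the distribution functions of $\bar T_n$ under $F_1$ and $F_{v_k}$ differ by at least $p_0/9$ at some point. On the other hand,
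$$1+\chi^2(F_{v_k}^n,F_1^n)=\{1+(v_k-1)^2\}^n\le\exp(9k_0^2C_1^2/\mu^2).$$
Now (5.9) proves (i).

*Part (ii).* Put
$$L=\min\{\tfrac1{13}\log d,\ n/8\},\qquad N_1=\lceil e^L\rceil,\qquad N_2=\lceil e^{11L}\rceil .$$
Then $N_1N_2\le d$ for large $n$. An observation has independent entries $\xi_k$, $k\le N_1$, and $\zeta_j$, $j\le N_2$. The $\xi_k$ are uniform on $[-2,2]$, and $\zeta_j$ is Bernoulli with mean $\lambda_j/n$.

Take $h_{kj}=\xi_k-\zeta_j$, which satisfies (M.1) and (M.2). Let $\nu_j$ be the number of ones among the $n$ copies of $\zeta_j$. Then
$$\bar T_n=\max_k\sqrt n\,\bar\xi_k+\delta V,\qquad V=\max_j(\lambda_j-\nu_j).$$

Under $P_0$, let every $\lambda_j=L$. Under the mixture $P_1$, let the $\lambda_j$ be independent, equal to $2L$ with probability $e^{-7L}$ and to $L$ otherwise. Since
$$1+\chi^2\big(\mathrm{Bin}(n,2L/n),\mathrm{Bin}(n,L/n)\big)\le e^{2L},$$
we have $1+\chi^2(P_1,P_0)\le(1+e^{-12L})^{N_2}\le2$ for large $n$.

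Each $\nu_j$ vanishes with probability at least $e^{-3L}$. Hence $V=L$ under $P_0$ and $V=2L$ under $P_1$, except with probability at most $\exp(-e^L)=o(\delta)$.

Let $\mathcal G$ be the distribution function of $\max_k\sqrt n\,\bar\xi_k$. The target at $t$ is therefore $\mathcal G(t-\delta L)+o(\delta)$ under $P_0$. Under the mixture, its mean absolute distance from $\mathcal G(t-2\delta L)$ is $o(\delta)$.

The function $\bar H(t)=\mathbb P(\sqrt n\,\bar\xi_1>t)$ is log-concave, with $\bar H(0)=1/2$. Choose $t_0$ with $\bar H(t_0)=1/N_1$. Hoeffding's inequality gives $t_0\le C\sqrt L$. By log-concavity,
$$\bar H(t_0+s)\le N_1^{-1}e^{-cs\sqrt L}\qquad(s\ge0).$$
Since $\mathcal G=(1-\bar H)^{N_1}$, it follows that
$$\mathcal G(t_0+\delta L)-\mathcal G(t_0)\ge e^{-1}\big(1-e^{-c\delta L^{3/2}}\big)\ge c\min\{1,\delta\log^{3/2}d\}.$$
Apply (5.9) at $t=t_0+2\delta L$. ∎
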